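\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Cm}{\overline{C}}
\newcommand{\ti}{\widetilde}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\ess}[1]{\|#1\|_{\mathrm{ess}}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the sharp condition for exponential uniform stabilization of the time-dependent damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleinhenz proved that on a closed manifold a bounded, uniformly continuous, time-dependent damping stabilizes waves exponentially, uniformly in the starting time, exactly when it satisfies a time-dependent geometric control condition. Here a short proof of this equivalence is given under the same hypotheses. Both directions rest on one computation, which shows that the essential norm of the damped propagator is $e^{-m}$, where $m$ is the least amount of damping collected by a geodesic. Beyond basic functional analysis, the proof needs only the calculus of principal symbols and unique continuation for Laplace eigenfunctions. Gaussian beams, defect measures, propagation of singularities theorems and observability inequalities are not used.
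\end{abstract}

\section{Introduction}
Throughout, $(M,g)$ is a smooth compact Riemannian manifold with no boundary and $\Delta_g$ is its Laplacian. For a damping coefficient $W\geq 0$ on $M\times[0,\infty)$ we study
\begin{equation}\label{DWE}
\begin{cases}
(\p_t^2-\Delta_g+2W(x,t)\p_t)u=0,\\
(u,\p_tu)|_{t=0}\in H^1(M)\times L^2(M),
\end{cases}
\end{equation}
whose solutions have energy
\[
E(u,t)=\frac12\int_M|\nabla_gu(x,t)|^2+|\p_tu(x,t)|^2\,dx_g .
\]
For continuous $W=W(x)$, the energy decays at a uniform exponential rate precisely when all geodesics enter $\{W>0\}$ \cite{Ral69,RT74}. When $W$ varies in time, the corresponding requirement is that geodesics collect damping at a linear rate, whenever they start.

\begin{assumption}[Time-dependent geometric control condition]\label{TGCC}
There are constants $T_0,\Cm>0$ for which
\[
\frac1T\int_0^TW(\gamma(t),t_0+t)\,dt\geq\Cm
\]
whenever $t_0\geq0$, $T\geq T_0$ and $\gamma$ is a unit-speed geodesic.
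\end{assumption}

The purpose of this paper is to give a simpler proof of the following theorem of Kleinhenz.

\begin{theorem}[{\cite[Theorem 1.1]{Kle23}}]\label{main}
Let $W\geq0$ be bounded and uniformly continuous on $M\times[0,\infty)$. Then Assumption \ref{TGCC} holds if and only if there are $C,c>0$ such that every solution of \eqref{DWE} obeys
\begin{equation}\label{decay}
E(u,t_0+t)\leq Ce^{-ct}E(u,t_0),\qquad t_0,t\geq0 .
\end{equation}
\end{theorem}

The two accompanying theorems of \cite{Kle23} on decay rates follow with little extra work. With infima over unit-speed geodesics $\gamma$, set
\[
L(T)=\inf_{t_0\geq0,\,\gamma}\frac1T\int_0^TW(\gamma(t),t_0+t)\,dt,
\qquad
\Sigma(T)=\inf_\gamma\int_0^TW(\gamma(t),t)\,dt .
\]

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{Kle23}}]\label{lower}
Let $W\geq0$ be continuous, and possibly unbounded.
\begin{enumerate}
\item If \eqref{decay} holds for all solutions, then $c\leq2\liminf_{T\to\infty}L(T)$.
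\item If $E(u,t)\leq r(t)E(u,0)$ for all solutions, then $r(t)\geq e^{-2\Sigma(t)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{Kle23}}]\label{upper}
Let $\ti W\geq0$ be bounded, uniformly continuous, and satisfy Assumption \ref{TGCC}. Let $W=f\ti W$, where $f$ is Borel and $C_mb(t)\leq f(x,t)\leq C_Mb(t)$ for some $C_m,C_M>0$ and some non-increasing $b:[0,\infty)\to(0,\infty)$. Then for some $C,c>0$ and every solution of \eqref{DWE},
\[
E(u,t)\leq Ce^{-c\Sigma(t)}E(u,0),\qquad t\geq0 .
\]
\end{theorem}

All three theorems come from a statement about a single bounded time interval. Let $\Dc_T$ be the set of nonnegative continuous functions on $M\times[0,T]$, with the supremum norm. For $V\in\Dc_T$ let $S_V$ be the propagator from time $0$ to time $T$ with damping $V$, acting on the energy space, and put
\[
m(V)=\inf_\gamma\int_0^TV(\gamma(t),t)\,dt .
\]
Section \ref{framework} defines $S_V$ and the essential norm precisely.

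\begin{proposition}\label{key}
Let $T>0$ and $V\in\Dc_T$.
\begin{enumerate}
\item $\ess{S_V}=e^{-m(V)}$.
\item If $m(V)>0$, then $\nm{S_V}<1$.
\end{enumerate}
\end{proposition}

\begin{remark}
The proof differs from that of \cite{Kle23} in three ways.
\begin{enumerate}
\item There, necessity uses damped Gaussian beams and sufficiency uses propagation of defect measures. Both are replaced by the identity \eqref{identity}, which proves part 1.
\item There, decay is reached through a weak, a strong and a uniform observability inequality for free waves, followed by a transfer to damped waves. Here it is enough that the continuous function $V\mapsto\nm{S_V}$ attains its maximum on a compact set.
\item There, solutions that escape the damping are shown to be smooth by propagation of singularities, so that $\p_t$ acts on them. Here they are excluded by a linear dependence among finitely many time translates, which requires no regularity.
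\end{enumerate}
\end{remark}

\subsection{Functional Analysis Framework}\label{framework}
We may treat the finitely many components of $M$ separately, and likewise the real and imaginary parts of $u$. So assume that $M$ is connected and $u$ is real. Write $\nm{\cdot}$ for the $L^2(M)$ norm and for operator norms. Set
\[
\Lambda=\sqrt{-\Delta_g},\qquad z=\p_tu-i\Lambda u,\qquad
\Hc=\Big\{\zeta\in L^2(M;\mathbb C):\int_M\Im\zeta\,dx_g=0\Big\}.
\]
We regard $\Hc$ as a \emph{real} Hilbert space. The map $(u,\p_tu)\mapsto z$ sends the real pairs in $H^1\times L^2$ onto $\Hc$, and $\nm{z(t)}^2=2E(u,t)$. The wave equation with a damping $0\leq V\in L^\infty(M\times[0,T])$ becomes
\begin{equation}\label{zeq}
(\p_t+i\Lambda)z=-2V\Re z=-V(z+\bar z).
\end{equation}
The group $e^{-it\Lambda}$ acts isometrically on $\Hc$, and $z\mapsto V\Re z$ is bounded on $\Hc$. Iterating Duhamel's formula therefore solves \eqref{zeq} uniquely in $C([0,T];\Hc)$, forward or backward in time. Define $S_V:\Hc\to\Hc$ by $S_V\zeta=z(T)$, where $z(0)=\zeta$.

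If $(\p_t+i\Lambda)w=F\in L^1((0,T);L^2)$, then differentiating $e^{it\Lambda}w$ gives $\p_t\nm{w}^2=2\Re\langle F,w\rangle$. For $w=z$ this is the energy identity
\begin{equation}\label{energy}
\nm{\zeta}^2-\nm{z(t)}^2=4\int_0^t\int_MV(\Re z)^2\,dx_g\,ds ,
\end{equation}
so $\nm{S_V}\leq1$. Next let $\ti z$ be the solution with the same data and another bounded damping $\ti V\geq0$. For $w=z-\ti z$ we have $F=-2\ti V\Re w-2(V-\ti V)\Re z$, and hence $\p_t\nm{w}^2\leq4\nm{(V-\ti V)\Re z}\,\nm{w}$. Integrating,
\begin{equation}\label{compare}
\nm{S_V\zeta-S_{\ti V}\zeta}\leq2\int_0^T\nm{(V-\ti V)\Re z}\,dt\leq2T\nm{V-\ti V}_\infty\nm{\zeta}.
\end{equation}
Also $|m(V)-m(\ti V)|\leq T\nm{V-\ti V}_\infty$ on $\Dc_T$. Thus $S_V$, in operator norm, and $m(V)$ depend continuously on $V\in\Dc_T$.

The essential norm of a bounded real-linear operator $S:\Hc\to L^2$ is
\[
\ess{S}=\sup\Big\{\limsup_{n\to\infty}\nm{S\zeta_n}:\ \zeta_n\in\Hc,\ \nm{\zeta_n}=1,\ \zeta_n\rightharpoonup0\Big\}.
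\]
This seminorm is at most $\nm{S}$ and vanishes on compact operators.

Finally, let $W_{s,T}(x,t)=W(x,s+t)$ for $0\leq t\leq T$. Since \eqref{zeq} can be solved backward, every element of $\Hc$ is the state at time $s$ of some solution of \eqref{DWE}. Therefore
\begin{equation}\label{best}
E(u,s+T)\leq KE(u,s)\ \text{ for all solutions }u
\quad\Longleftrightarrow\quad \nm{S_{W_{s,T}}}^2\leq K .
\end{equation}
Assumption \ref{TGCC} says that $m(W_{s,T})\geq\Cm T$ for all $s\geq0$ and $T\geq T_0$.

\subsection{Literature Review}
For autonomous damping, geometric control originates with Ralston \cite{Ral69} and Rauch and Taylor \cite{RT74}. Boundaries were treated by Bardos, Lebeau and Rauch \cite{BLR92}, and Lebeau \cite{Leb96} related the decay rate to averages along geodesics. Le Rousseau, Lebeau, Terpolilli and Tr\'elat \cite{LRLTT17} proved observability from time-dependent regions and deduced decay for time-periodic damping. Kleinhenz proved sufficiency in Theorem \ref{main} in \cite{Kle22} and the equivalence in \cite{Kle23}. His proof, the only earlier one we know of, builds on \cite{LRLTT17}, on the comparison of free and damped waves in \cite{Har89,PS19}, and on Gaussian beams \cite{Ral82}. We keep his idea of applying the Arzel\`a--Ascoli theorem to the time translates of $W$.

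The technique behind Proposition \ref{key}, part 1, is classical. Describing a hyperbolic propagator modulo compact operators by transport along rays goes back to Rauch and Taylor \cite{RT75}; see also Koch and Tataru \cite{KT95}. Our identity combines the transport equation from the proof of Egorov's theorem with one step of Taylor's decoupling \cite{Tay75}. Egorov's theorem is used to prove observability from time-independent regions in \cite{LL16,HPT19}. The closest analogue of Proposition \ref{key} is due to Humbert, Privat and Tr\'elat \cite{HPT19}. For free waves and time-independent observation, they compute a high-frequency observability constant and show that its positivity implies observability.

Part 2 is a version of the compactness--uniqueness method of \cite{BLR92}. Small time translations already appear in that method, where they show that $\p_t$ preserves the space of invisible solutions; see \cite{BDLR23} for a recent account. As pointed out in \cite[Section 1]{LRLTT17}, the classical argument relies on the observation region being a cylinder. Lemma \ref{invisible} avoids this restriction because it needs no invariant space. It does use that an undamped solution solves an autonomous equation. For time-dependent potentials, invisible solutions can exist under geometric control \cite{FLL26,LLZ26}.

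\subsection{Outline}
Section \ref{s:lower} computes the essential norm and deduces the necessity of Assumption \ref{TGCC}, together with Theorem \ref{lower}. Section \ref{s:contraction} proves strict contraction and completes the proof of Theorem \ref{main}. Section \ref{s:upper} derives Theorem \ref{upper}. Appendix \ref{a:boundary}, which is not needed for the theorems above, discusses boundaries. Appendix \ref{a:symbol} recalls the proof of a standard fact about operators of order zero.

\section{Lower bounds on uniform stabilization}\label{s:lower}
In this section we change the unknown in \eqref{zeq} so that the damping disappears, up to an error that gains one derivative. An integrating factor along geodesics removes the term $Vz$, and a correction of order $-1$ removes the term $V\bar z$. This determines $S_V$ modulo compact operators, and the lower bounds follow at once.

\subsection{The essential norm of the propagator}
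Let $\Psi^k$ be the classical pseudodifferential operators of order $k$ on $M$. Using a finite atlas and a cutoff near $\xi=0$, fix a linear quantization $\Op$ of homogeneous functions on $T^*M\setminus0$. Let $X$ be the Hamilton vector field of $|\xi|_g$ and $\varphi_t$ its flow. The projections $\gamma_\rho(t)$ of the curves $\varphi_t(\rho)$ to $M$ are the unit-speed geodesics. We use these standard facts; see \cite[Section 18.1]{Hor07} for the calculus.
\begin{enumerate}
\item[(a)] Elements of $\Psi^k$ map $H^s$ to $H^{s-k}$. Principal symbols multiply under composition, and an element of $\Psi^k$ with zero principal symbol lies in $\Psi^{k-1}$.
\item[(b)] $\Lambda\in\Psi^1$ has principal symbol $|\xi|_g$ \cite{See67}. So if $A\in\Psi^0$ has principal symbol $a$, then $i[\Lambda,A]\in\Psi^0$ has principal symbol $Xa$.
\item[(c)] If $A\in\Psi^0$ has principal symbol $a$, then $\ess{A}=\max|a|$. See \cite{KN65} or Appendix \ref{a:symbol}.
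\end{enumerate}
The resulting operator bounds are uniform for symbols that depend smoothly on $t\in[0,T]$.

\begin{proof}[Proof of Proposition \ref{key}, part 1]
Both sides are continuous in $V\in\Dc_T$, so by density we may assume that $V$ is smooth. For $\rho=(x,\xi)\in T^*M\setminus0$ define
\[
a(t,\rho)=\exp\Big(-\int_t^TV(\gamma_\rho(s-t),s)\,ds\Big),
\qquad
p(t,\rho)=\frac{a(t,\rho)V(x,t)}{2i|\xi|_g}.
\]
These functions are smooth, and homogeneous in $\xi$ of degrees $0$ and $-1$. From the formula $a(t,\varphi_t(\rho))=\exp(-\int_t^TV(\gamma_\rho(s),s)\,ds)$ we read off
\[
(\p_t+X)a=aV,\qquad a(T,\cdot)=1,\qquad\max|a(0,\cdot)|=e^{-m(V)} .
\]
Let $A(t)=\Op(a(t,\cdot))\in\Psi^0$ and $P(t)=\Op(p(t,\cdot))\in\Psi^{-1}$. Let $z$ solve \eqref{zeq} with $z(0)=\zeta$, and put
\[
y=Az+P\bar z .
\]
Since $\Lambda$ commutes with complex conjugation, $(\p_t-i\Lambda)\bar z=-V(z+\bar z)$. As $z\in C^1([0,T];H^{-1})$, the product rule applies in $H^{-1}$ and gives
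\begin{equation}\label{identity}
\begin{split}
(\p_t+i\Lambda)y={}&\big(\p_tA+i[\Lambda,A]-AV\big)z+\big(i\Lambda P+iP\Lambda-AV\big)\bar z\\
&+(\p_tP)\bar z-PV(z+\bar z).
\end{split}
\end{equation}
The two operators in large parentheses lie in $\Psi^0$, with principal symbols
\[
(\p_t+X)a-aV=0\qquad\text{and}\qquad2i|\xi|_g\,p-aV=0 .
\]
So every operator on the right of \eqref{identity} lies in $\Psi^{-1}$. Since $\nm{z(t)}\leq\nm{\zeta}$, the right side has $H^1$ norm at most $C\nm{\zeta}$ on $[0,T]$. Duhamel's formula gives
\[
\nm{y(T)-e^{-iT\Lambda}y(0)}_{H^1}\leq C\nm{\zeta}.
\]
Because $A(T)-I$, $P(T)$ and $P(0)$ also lie in $\Psi^{-1}$, it follows that
\[
\nm{S_V\zeta-e^{-iT\Lambda}A(0)\zeta}_{H^1}\leq C\nm{\zeta}.
\]
By Rellich's theorem, $S_V-e^{-iT\Lambda}A(0)$ is compact from $\Hc$ to $L^2$. Since $e^{-iT\Lambda}$ is an isometry, (c) yields $\ess{S_V}=\ess{A(0)}=e^{-m(V)}$.
\end{proof}

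\subsection{Bound on decay rates: necessity in Theorem \ref{main} and proof of Theorem \ref{lower}}
\begin{proof}
Let $W\geq0$ be continuous. Suppose that $E(u,s+T)\leq KE(u,s)$ for all solutions. By \eqref{best} and Proposition \ref{key}, part 1,
\begin{equation}\label{Klower}
K\geq\ess{S_{W_{s,T}}}^2=e^{-2m(W_{s,T})}.
\end{equation}
If \eqref{decay} holds, we may take $K=Ce^{-cT}$ for every $s\geq0$, and so
\[
L(T)=\inf_{s\geq0}\frac{m(W_{s,T})}{T}\geq\frac c2-\frac{\log C}{2T}.
\]
The right side is at least $c/4$ for all large $T$, which is Assumption \ref{TGCC}. Letting $T\to\infty$ gives part 1 of Theorem \ref{lower}. Part 2 is \eqref{Klower} with $s=0$.
\end{proof}

\section{Proof of strict contraction}\label{s:contraction}
In this section we pass from the essential norm to the norm. We first show that the only obstruction is a finite dimensional space of free waves that the damping does not see. We then show that this space is trivial. Finally, compactness makes the contraction uniform in the starting time.

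For $V\in\Dc_T$ define
\[
N(V)=\{\zeta\in\Hc:\ V\Re e^{-it\Lambda}\zeta=0\text{ almost everywhere on }M\times[0,T]\}.
\]

\begin{lemma}\label{finite}
Let $m(V)>0$. Then $N(V)$ is finite dimensional. If moreover $\nm{S_V}=1$, then $N(V)\neq\{0\}$.
\end{lemma}
\begin{proof}
By \eqref{energy}, $\nm{S_V\zeta}=\nm{\zeta}$ exactly when $V\Re z=0$. In that case $z=e^{-it\Lambda}\zeta$ by \eqref{zeq}, so $\zeta\in N(V)$. Conversely, if $\zeta\in N(V)$, then $e^{-it\Lambda}\zeta$ solves \eqref{zeq}. Hence
\[
N(V)=\{\zeta:\nm{S_V\zeta}=\nm{\zeta}\}=\ker G,\qquad G=(I-S_V^*S_V)^{1/2}.
\]
By Proposition \ref{key}, part 1, $\ess{S_V}<1$. An infinite orthonormal sequence tends weakly to $0$, so $N(V)$ cannot contain one.

If $\nm{S_V}=1$, choose unit vectors $\zeta_n$ with $\nm{S_V\zeta_n}\to1$ and, after extraction, $\zeta_n\rightharpoonup\zeta$. Then $\nm{G\zeta_n}^2=1-\nm{S_V\zeta_n}^2\to0$, so $G\zeta=0$. Also $\zeta\neq0$, because $\ess{S_V}<1$.
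\end{proof}

The next lemma uses elliptic unique continuation \cite{Aro57}: on a connected manifold, a Laplace eigenfunction that vanishes on a nonempty open set is identically zero.

\begin{lemma}\label{invisible}
If $m(V)>0$, then $N(V)=\{0\}$.
\end{lemma}
\begin{proof}
Let $\zeta\in N(V)$ and expand $\zeta=\sum_\lambda\zeta_\lambda$, where $\Lambda\zeta_\lambda=\lambda\zeta_\lambda$ and $\lambda$ runs over the distinct eigenvalues of $\Lambda$. We first show that the sum is finite. For $0<\delta<T$ define $V^\delta\in\Dc_{T-\delta}$ by
\[
V^\delta(x,t)=\min_{0\leq s\leq\delta}V(x,t+s).
\]
Since $V$ is uniformly continuous, we can fix $\delta$ so small that
\[
m(V^\delta)\geq m(V)-\delta\nm{V}_\infty-T\sup_{M\times[0,T-\delta]}(V-V^\delta)>0 .
\]
Then $d=\dim N(V^\delta)$ is finite by Lemma \ref{finite}. Because $0\leq V^\delta(x,t)\leq V(x,t+s)$,
\[
e^{-is\Lambda}\zeta\in N(V^\delta)\qquad\text{for }0\leq s\leq\delta .
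\]
So for each $0<h\leq\delta/(d+1)$, the vectors $e^{-ikh\Lambda}\zeta$ with $k=0,\dots,d$ are linearly dependent. That is, $R_h(e^{-ih\Lambda})\zeta=0$ for a nonzero polynomial $R_h$ of degree at most $d$. Whenever $\zeta_\lambda\neq0$, the number $e^{-ih\lambda}$ is a root of $R_h$. Any $d+1$ distinct values of $\lambda$ give distinct numbers $e^{-ih\lambda}$ once $h$ is small. Hence at most $d$ of the $\zeta_\lambda$ are nonzero.

Now $V>0$ on some product $\omega\times J$ of a nonempty open set and an open interval. On $\omega\times J$ the finite sum
\[
\Re e^{-it\Lambda}\zeta=\sum_\lambda\big(\cos(\lambda t)\Re\zeta_\lambda+\sin(\lambda t)\Im\zeta_\lambda\big)
\]
vanishes. The functions $\cos(\lambda t)$, $\lambda\geq0$, and $\sin(\lambda t)$, $\lambda>0$, are linearly independent on $J$. The constant $\zeta_0$ is real, since $\zeta\in\Hc$. Therefore every $\zeta_\lambda$ vanishes on $\omega$, and unique continuation gives $\zeta=0$.
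\end{proof}

Since $\nm{S_V}\leq1$, Lemmas \ref{finite} and \ref{invisible} prove Proposition \ref{key}, part 2.

\subsection{Uniform contraction: sufficiency in Theorem \ref{main}}
\begin{proof}
Suppose that Assumption \ref{TGCC} holds, and let $T=T_0$. As $W$ is bounded and uniformly continuous, the closure $\mathcal K$ of $\{W_{s,T}:s\geq0\}$ in $\Dc_T$ is compact by the Arzel\`a--Ascoli theorem. By continuity, $m\geq\Cm T>0$ on $\mathcal K$. So the continuous function $V\mapsto\nm{S_V}$ is less than $1$ at every point of $\mathcal K$, by Proposition \ref{key}, part 2. Hence there is $q\in(0,1)$ with
\begin{equation}\label{q}
\nm{S_{W_{s,T}}}\leq q\qquad\text{for all }s\geq0 .
\end{equation}
Apply this on consecutive intervals of length $T$ starting from $t_0$. Since the energy is non-increasing,
\[
E(u,t_0+t)\leq q^{2\lfloor t/T\rfloor}E(u,t_0).
\]
This gives \eqref{decay} with $C=q^{-2}$ and $c=2T^{-1}\log(1/q)$, and completes the proof of Theorem \ref{main}.
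\end{proof}

\section{Upper bound on uniform stabilization rates, proof of Theorem \ref{upper}}\label{s:upper}
In this section we compare the damping $W=f\ti W$ with $\ti W$ by means of \eqref{compare}. On each time interval of length $T_0$, solutions lose a fraction of their energy that is at least a constant multiple of $b$. We then add up these losses.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $T$ and $q$ be as in \eqref{q} for $\ti W$. For an integer $k\geq0$ put
\[
V=W_{kT,T},\qquad\ti V=\ti W_{kT,T},\qquad\beta=b((k+1)T).
\]
The constants below do not depend on $k$. We have $C_m\beta\ti V\leq V\leq C_Mb(0)\ti V$, and $\ti V$ is bounded, so $(V-\ti V)^2\leq C\ti V\leq C'V/\beta$.

Let $z$ solve \eqref{zeq} with data $\zeta$, and let $D=\nm{\zeta}^2-\nm{S_V\zeta}^2$. By \eqref{compare}, \eqref{energy}, the Cauchy--Schwarz inequality and $\beta\leq b(0)$,
\begin{align*}
\nm{\zeta}\leq\nm{S_V\zeta}+D^{1/2}
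&\leq q\nm{\zeta}+2\int_0^T\nm{(V-\ti V)\Re z}\,dt+D^{1/2}\\
&\leq q\nm{\zeta}+C(D/\beta)^{1/2}.
\end{align*}
Thus $D\geq c\beta\nm{\zeta}^2$, and so $\nm{S_V}^2\leq e^{-c\beta}$. For $nT\leq t\leq(n+1)T$, multiplying these bounds gives
\[
E(u,t)\leq\exp\Big(-c\sum_{k=1}^nb(kT)\Big)E(u,0).
\]
The theorem follows, since
\[
\Sigma(t)\leq C_M\nm{\ti W}_\infty\int_0^tb(s)\,ds\leq C_M\nm{\ti W}_\infty T\Big(b(0)+\sum_{k=1}^nb(kT)\Big).\qedhere
\]
\end{proof}

\begin{remark}
On $M$, the uniform observability inequality \cite[Proposition 1.4]{Kle23} is now a consequence of \eqref{q}. For a free wave $\psi$, take $V=0$ and $\ti V=W_{s,T}$ in \eqref{compare}. This gives, for all $s\geq0$,
\[
(1-q)^2E(\psi,s)\leq2T\nm{W}_\infty\int_s^{s+T}\int_MW|\p_t\psi|^2\,dx_g\,dt .
\]
\end{remark}

\appendix

\section{Manifolds with Boundary}\label{a:boundary}
Theorem \ref{main} concerns closed manifolds, but \cite{Kle23} also proves Theorem \ref{upper} on a connected, bounded, smooth domain $\Omega$ with Dirichlet or Neumann conditions. Geodesics are then the generalized geodesics of \cite{MS78}, assumed to have no contact of infinite order with $\p\Omega$. Section \ref{s:lower} does not apply in this setting, and we do not simplify the analysis at the boundary. The rest of our argument carries over once that analysis is quoted.

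Let $\Lambda^2$ be the nonnegative Laplacian with the boundary condition, let $\Hc=\{\zeta:\Im\zeta\perp\ker\Lambda\}$, and define $m$ with generalized geodesics. Sections \ref{s:contraction} and \ref{s:upper} use Section \ref{s:lower} only through the implication
\begin{equation}\label{implication}
m(V)>0\quad\Longrightarrow\quad\ess{S_V}<1 .
\end{equation}
We quote the high-frequency estimate \cite[Lemma 2.1]{LRLTT17}. Let $T'<T$, and let $Q$ be a relatively open subset of $\overline\Omega\times(0,T')$ that meets the graph of every generalized geodesic. Then
\[
\nm{\zeta}\leq C\big(\nm{\Re e^{-it\Lambda}\zeta}_{L^2(Q)}+\nm{\Lambda^{-1}\zeta}\big),\qquad\zeta\perp\ker\Lambda .
\]
If $m(V)>0$, this applies to $Q=\{V>\varepsilon,\ 0<t<T-\varepsilon\}$ for small $\varepsilon>0$. Let $z$ solve \eqref{zeq} with data $\zeta$, and let $D=\nm{\zeta}^2-\nm{S_V\zeta}^2$. By \eqref{energy} and Duhamel's formula, both $\nm{\Re z}_{L^2(Q)}$ and $\sup_t\nm{z(t)-e^{-it\Lambda}\zeta}$ are at most $CD^{1/2}$. Hence
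\[
\nm{\zeta}\leq C\big(D^{1/2}+\nm{\Lambda^{-1}\zeta}\big),\qquad\zeta\perp\ker\Lambda .
\]
Along a weakly null sequence of unit vectors, the component in $\ker\Lambda$ tends to $0$ and may be discarded. The last term tends to $0$ because $\Lambda^{-1}$ is compact. So $\ess{S_V}^2\leq1-C^{-2}$, which is \eqref{implication}. Sections \ref{s:contraction} and \ref{s:upper} now give Theorem \ref{upper} on $\Omega$.

\section{The essential norm of an operator of order zero}\label{a:symbol}
We recall the usual proof of fact (c), to confirm that it holds on the real space $\Hc$. Let $A\in\Psi^0$ have principal symbol $a$.

For $\kappa>\max|a|$ put $B=\Op\big((\kappa^2-|a|^2)^{1/2}\big)$. Then $A^*A+B^*B-\kappa^2$ lies in $\Psi^{-1}$, so it is compact. Thus $\limsup\nm{A\zeta_n}\leq\kappa$ along every weakly null sequence of unit vectors, and $\ess{A}\leq\max|a|$.

Conversely, let $|a|$ be maximal at $(x_0,\xi_0)$. In a chart around $x_0$ set $\zeta_n=e^{inx\cdot\xi_0}\chi(x)$, where $\chi$ is smooth, supported near $x_0$, and $\nm{\chi}=1$. Then $\zeta_n\rightharpoonup0$, and $A\zeta_n=a(x,\xi_0)\zeta_n+O(1/n)$ in $L^2$ by the defining property of the principal symbol. Subtracting the mean of $\zeta_n$ and normalizing changes $\zeta_n$ by $o(1)$ and places it in $\Hc$. Hence $\ess{A}\geq\nm{a(\cdot,\xi_0)\chi}$. Shrinking the support of $\chi$ to $x_0$ gives $\ess{A}\geq\max|a|$.

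\end{document}
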